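\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{cla}[te]{Claim}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$\par\vspace*{2mm}}
\def\o{\omega}
\def\f{\varphi}
\def\c{\mathfrak{c}}
\def\CT{\mathcal T}
\def\Y{\mathbb Y}
\def\Z{\mathbb Z}
\def\M{\mathbb M}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\Th{\mathop{\rm Th}\nolimits}
\def\tp{\mathop{\rm tp}\nolimits}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}
\begin{center}
{\large\bf THE SHARP VAUGHT CONJECTURE\\ FOR THEORIES OF SLOW GROWTH}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The profile of a complete relational theory counts the isomorphism types of the $n$-element substructures of a model. Kurili\'c proved that a theory of profile $1$ has one or continuum many countable models. We find the exact growth rate at which this dichotomy breaks down. Suppose that the arities are at most $r$, and let $P_r(n)$ count the partitions of $n$ into parts congruent to $1$ modulo $r-1$. A theory whose profile is infinitely often below $P_r$ is $\o$-categorical or Borel complete, while some theory of profile $P_r$ has exactly $\o$ countable models. A theory of subexponential profile has one or infinitely many countable models, and this bound is also optimal. For unbounded arities we prove the first dichotomy for all almost multichainable structures, and for all structures with finite kernel and polynomially bounded profile.
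\end{abstract}

\section{Introduction}
For a complete theory $\CT$ with infinite models, $I(\CT,\o)$ denotes the number of its countable models up to isomorphism. Vaught's conjecture forbids the values strictly between $\o$ and $\c$. Some classes of theories satisfy the stronger statement $I(\CT,\o)\in\{1,\c\}$, called the sharp Vaught conjecture. Its prototype comes from \cite{Rub}.

\begin{te}[Rubin]\label{rubin}
A complete theory of infinite linear orders has either one or $\c$ countable models. In the first case it is finitely axiomatizable.
\end{te}
Schirmann and Rast (see \cite{Rast}) showed that in the second case the theory is {\it Borel complete}: isomorphism of countable structures in any countable language is Borel reducible to isomorphism of its countable models. This implies that there are $\c$ countable models.

The {\it profile} $\f_\Y(n)$ of a relational structure $\Y$ is the number of isomorphism types of its $n$-element substructures. Kurili\'c \cite{K1} proved the sharp conjecture for monomorphic theories, those of profile $1$. He also showed that such a theory is $\o$-categorical exactly when one of its countable models is quantifier-free definable in an $\o$-categorical linear order. He then extended the dichotomy to almost chainable theories \cite{K2} and to theories admitting finite monomorphic decompositions \cite{K3}, whose models are quantifier-free definable in linear orders with finitely many convex colours. These form a proper subclass of the theories of polynomially bounded profile.

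A {\it block} of $\Y$ is a family $\langle\bar a_i:i\in X\rangle$ of pairwise disjoint injective tuples of a fixed length, its {\it fibres}, indexed by a linear order $X$, such that any two increasing sequences of fibres of the same length have the same quantifier-free type over the complement of the union of all the fibres. The block is {\it symmetric} if this holds for all injective sequences of fibres. For $r\geq2$ let $P_r(n)$ be the number of partitions of $n$ into parts of the form $1+j(r-1)$, $j\geq0$. Thus $P_2$ is the usual partition function. Our main result is the following, where $\f_\CT$ is the profile of any model of $\CT$.

\begin{te}\label{main}
Let $\CT$ be a complete theory with infinite models in a relational language whose arities are at most $r$, where $r\geq2$.
\begin{itemize}
\item[\rm(a)] If $\f_\CT(n)<P_r(n)$ for infinitely many $n$, then $\CT$ is $\o$-categorical or Borel complete; in particular, $I(\CT,\o)\in\{1,\c\}$. It is $\o$-categorical iff some countable model is a finite disjoint union of blocks with $\o$-categorical index orders.
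\item[\rm(b)] If $\lim_n\frac1n\log\f_\CT(n)=0$, then $I(\CT,\o)$ is $1$ or infinite.
\end{itemize}
\end{te}
There is a counterpart for unbounded arities. The {\it kernel} of a structure is the set of points whose removal changes its age, that is, its class of finite substructures up to isomorphism.

\begin{te}\label{second}
Let $\CT$ be a complete theory with infinite models in any relational language. The conclusions of Theorem \ref{main}(a) hold if some model of $\CT$
\begin{itemize}
\item[\rm(i)] is a finite disjoint union of blocks, or
\item[\rm(ii)] has finite kernel and polynomially bounded profile.
\end{itemize}
\end{te}
The classes treated in \cite{K1,K2,K3} fall under (i) with one-element fibres. So do, with arbitrary fibres, Pouzet's {\it almost multichainable} structures. These consist of a finite set and one block, and their profile can be exponential. For (ii) we use a theorem of Pouzet \cite{Pou} (see also \cite{PT}).

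\begin{te}[Pouzet]\label{pouzet}
An infinite relational structure with finite kernel and polynomially bounded profile has the same age as an almost multichainable structure.
\end{te}

Section \ref{S2} gives a criterion for Borel completeness which needs no assumption on growth. Theorem \ref{second} is proved in Sections \ref{S2} and \ref{S3}, and Theorem \ref{main} in Sections \ref{S4} and \ref{S5}. The examples in Section \ref{S6} show that all three growth conditions are optimal. The counting in Section \ref{S4} belongs to the study of gaps in profiles, due to Pouzet \cite{Pou}, Macpherson \cite{Mac}, Balogh, Bollob\'as, Saks and S\'os \cite{BBSS} (who obtained the threshold $P_2$ for graphs), and Braunfeld \cite{Bra}. We prove everything of this kind that Theorem \ref{main}(a) requires.

\paragraph{Conventions}
Every structure in Theorems \ref{main} and \ref{second} realizes finitely many quantifier-free $n$-types for each $n$. Its theory lists these types, so all models of the theory have the same age. It also has only finitely many distinct relations of each arity. After discarding duplicate symbols, as in \cite{K1}, we may assume that the language $L$ is countable, and finite if the arities are bounded.

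Until Section \ref{S5}, $L$-formulas and $L$-types are quantifier-free and may have parameters. Finite orders count as $\o$-categorical. For linear orders, $X^*$ is the reverse of $X$, and $X\cdot W$ is the sum of copies of $X$ indexed by $W$. The order types of the integers and the rationals are $\zeta$ and $\eta$. We use the classical formula (\cite{And}, Chapter 6)
\begin{equation}\label{asym}
P_r(n)\sim K_r\,n^{-\beta_r}\exp\Big(\pi\sqrt{\tfrac{2n}{3(r-1)}}\,\Big),
\end{equation}
where $K_r$ and $\beta_r$ are positive constants.

\section{Blocks and Borel completeness}\label{S2}
\begin{te}\label{borel}
Let $\Y$ be a structure in a countable relational language. If $\Y$ has a non-symmetric block whose index order is not $\o$-categorical, then $\Th(\Y)$ is Borel complete.
\end{te}
By the L\"owenheim--Skolem theorem, applied to $\Y$ together with the ordered block, we may assume that $\Y$ is countable. Let $X_0$ be the index order. For a countably infinite order $X$, let $\Y[X]$ be obtained by replacing the block with one indexed by $X$, whose increasing sequences have the same types over the rest of $\Y$. Winning strategies in Ehrenfeucht--Fra\"\i ss\'e games lift from the index orders, so $X\equiv X_0$ implies $\Y[X]\equiv\Y$. Note that a convex part of a block is a block.

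Call an interval $J=(i_0,i_1)$ of $X$ {\it inner} if it is infinite and has infinitely many points on each side. Since the block is not symmetric, some formula true of increasing sequences of fibres becomes false when two neighbouring terms are exchanged. Fixing the other terms outside $[i_0,i_1]$, we get a formula $\psi$, with parameters outside the fibres indexed by $[i_0,i_1]$, such that
\begin{equation}\label{jump}
\psi(\bar a_i,\bar a_j)\Leftrightarrow i<j,\qquad\mbox{for distinct }i,j\in[i_0,i_1].
\end{equation}

The fibres themselves need not be definable, so we recover the order only up to a distortion. A {\it dilation} is one of the following operations $\Phi$ on linear orders:
\begin{itemize}
\item replace each point by an $m$-element chain, where $m\geq1$;
\item do the same with $m\geq2$, and identify the last point over $i$ with the first point over $j$ whenever $j$ is the immediate successor of $i$.
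\end{itemize}
The classes of points at finite distance in $\Phi(X)$ correspond to those in $X$. Infinite classes keep their order type, and a class of size $n$ gets size $mn$, respectively $(m-1)n+1$. Hence $\Phi(X)\cong\Phi(X')$ implies $X\cong X'$.

A {\it ladder} consists of two sets of tuples $D,D'$, each defined by a formula, and a formula $\psi$, such that each point of the structure occurs in only finitely many members of $D\cup D'$, and the sets
$$N(\bar x)=\{\bar y\in D':\psi(\bar x,\bar y)\},\qquad \bar x\in D,$$
form a chain under $\supseteq$. This chain is the {\it order of the ladder}.

\begin{cla}\label{ladders}
There is a countable family $\mathcal R$ of countable linear orders, independent of $X$, such that the order of every ladder in $\Y[X]$ is a finite sum of orders of the following kinds: finite orders; convex subsets of members of $\mathcal R$; convex subsets of $\Phi(X)$ or $\Phi(X)^*$, where $\Phi$ is a dilation.
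\end{cla}
\dok
Split $X$ into finitely many convex pieces, each a singleton or infinite, so that no parameter lies in a fibre of an infinite piece. Suppose that a member of $D$ or $D'$ meets an infinite piece $J$ and is not contained in one fibre. Place its parts in $J$ along a monotone $\o$-sequence, preserving their order, and let the last part run through the sequence. This gives infinitely many members with a common entry, which is impossible.

Thus $D$ consists of a set $D_0$ of tuples avoiding the infinite pieces, and finitely many {\it tracks}. Here a track is a set $S=\{S_i:i\in J\}$, where $J$ is an infinite piece and $S_i$ lists the entries of $\bar a_i$ at a fixed tuple of positions. The same holds for $D'$.

For $\bar x\in D_0$, each track of $D'$ is contained in or disjoint from $N(\bar x)$. So the order type of $\Lambda_0=\{N(\bar x):\bar x\in D_0\}$ is determined by the formulas, the finite pattern of singleton and infinite pieces, and the location of the parameters in this pattern or outside the block. There are countably many such data. Let $\mathcal R$ consist of the resulting orders.

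Call tracks $S\subseteq D$ and $T\subseteq D'$ over the same piece {\it coupled} if $\psi(S_i,T_j)$ has different truth values for $i<j$ and for $i>j$. For any other pair of tracks the truth value is constant. Indeed, an exceptional value at $i=j$ would make two sets $N(S_i)$ incomparable. So a track of $D$ coupled with no track contributes one point to the chain.

Fix a track $T\subseteq D'$ over $J$ such that the set $\mathcal S$ of tracks coupled with $T$ is non-empty. By the chain condition all these couplings have the same direction. Reversing $J$ if necessary, assume that $\psi(S_i,T_j)$ holds for $i<j$. If $S,S'\in\mathcal S$ and $i<l<j$, then $T_l\in N(S_i)\setminus N(S'_j)$, and so $N(S_i)\supseteq N(S'_j)$. These inclusions show that a track coupled with one member of $\mathcal S$ is coupled with all of them, in the same direction. Let $\mathcal U$ be the set of such tracks. The inclusions also show that outside these tracks all the sets $N(S_i)$ have the same trace $N_0$. Therefore
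\begin{equation}\label{shape}
N(S_i)=N_0\cup\{U_j:U\in\mathcal U,\ j>i\}\cup\{U_i:U\in\mathcal U_S\}
\end{equation}
for a chain of sets $\mathcal U_S\subseteq\mathcal U$, $S\in\mathcal S$. The sets (\ref{shape}) form a dilation of $J$, which is of the second kind exactly when both $\emptyset$ and $\mathcal U$ occur among the $\mathcal U_S$.

The set $\Lambda_T=\{N(\bar x):\emptyset\neq N(\bar x)\cap T\neq T\}$ is convex in the whole chain, and consists of all but finitely many of the sets (\ref{shape}). The chain is thus covered by $\Lambda_0$, finitely many convex sets $\Lambda_T$ and finitely many points. Cutting it at the ends of the $\Lambda_T$ and around these points gives the required sum.
\kdok

\begin{cla}\label{exists}
If $J$ is an inner interval of $X$, then $\Y[X]$ has a ladder whose order is a dilation of $J$.
\end{cla}
\dok
Let $J=(i_0,i_1)$. Choose tracks $S,T$ and a formula $\psi$, with parameters $\bar c$ outside the fibres of $[i_0,i_1]$, such that $\psi(S_i,T_j)\Leftrightarrow i<j$ for distinct $i,j\in[i_0,i_1]$. By (\ref{jump}) this is possible, and we make the total length of $S_i$ and $T_j$ minimal.

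Let $D$ consist of the tuples $\bar x$ which avoid $\bar a_{i_0}$ and $\bar a_{i_1}$ and agree with the $S_i$, $i\in J$, on all formulas $\psi(\bar x,\bar b)$ with $\bar b$ inside one of these two fibres. Define $D'$ in the same way from $T$ and the formulas $\psi(\bar b,\bar y)$.

Let $\bar x\in D$. Extend $X$ to a dense order and let $j$ move from $i_0$ to $i_1$, avoiding the fibres which meet $\bar x$. The formula $\psi(\bar x,T_j)$ changes from false to true as $j$ passes the index $i$ of one such fibre. Move the other fibres meeting $\bar x\bar c$ out of $[i_0,i_1]$, preserving their order and their side of $i$, and regard all entries outside $\bar a_i$ as parameters. This gives another choice of the above kind. By minimality, $\bar x$ lies inside $\bar a_i$. The same argument applies to $D'$, so $D$ and $D'$ are finite unions of tracks over $J$.

For tracks $S'\subseteq D$, $T'\subseteq D'$ and $i<j$ in $J$ we have
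$$\psi(S'_i,T'_j)\Leftrightarrow\psi(S'_i,T'_{i_1})\Leftrightarrow\psi(S_i,T'_{i_1})\Leftrightarrow\psi(S_{i_0},T'_j)\Leftrightarrow\psi(S_{i_0},T_j).$$
So $\psi(S'_i,T'_j)$ is true. Symmetrically, it is false for $i>j$. If the sets $N(\bar x)$ form a chain, then (\ref{shape}) finishes the proof.

Otherwise, on the disjoint union of $D$ and $D'$, draw $\bar x\to\bar y$ if $\psi(\bar x,\bar y)$ holds and $\bar y\to\bar x$ if it fails. This digraph has a directed $4$-cycle. Arrows between different fibres go upwards, so each strong component lies in one fibre. Take a strong component of maximal size, with $s$ vertices in $D$ and $s'$ in $D'$. Let $D''$ be the set of concatenations of $s$ distinct members of $D$ and $s'$ distinct members of $D'$ which form a strongly connected set. It is defined by a formula, and its members enumerate strong components. Any two of these components are joined by arrows, all in the same direction. Hence ``equal to or dominating'' is a linear preorder on $D''$, defined by a formula and agreeing with the order of distinct fibres. With $D''$ on both sides it gives a ladder of order $m\cdot J$, for some $m\geq1$.
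\kdok

The next claim is a variant of Rubin's use of self-additive orders.

\begin{cla}\label{idem}
There are countable, possibly empty, orders $A,A'$ and a complete theory $E$ of linear orders with a least element such that $I(E,\o)=\c$ and, for all $C,C'\models E$, we have $C+C'\models E$ and $A+C+A'\equiv X_0$.
\end{cla}
\dok
By the Ryll-Nardzewski theorem, some $X\succcurlyeq X_0$ contains a finite tuple $\bar b$ and points $w_n$, $n<\o$, with distinct complete first-order types over $\bar b$. We may assume that the sequence is monotone and that its convex hull avoids $\bar b$. For $n<m$ write $X=A_{nm}+C_{nm}+A'_{nm}$, where $C_{nm}$ is the interval between $w_n$ and $w_m$, closed on the left and open on the right. Points with the same complete type in $C_{nm}$ have the same complete type over $\bar b$ in $X$. So $C_{nm}$ realizes at least $m-n-1$ complete $1$-types.

By Ramsey's theorem and diagonalization, pass to a subsequence such that, for each $k$, the theories of quantifier rank $k$ of the three summands are constant for $k\leq n<m$. Let $E$ be the limit theory of the $C_{nm}$, and let $A,A'$ be countable models of the other two limits. Sums respect equivalence up to rank $k$, and $C_{nl}$ is the sum of $C_{nm}$ and $C_{ml}$ in some order. This gives both identities.

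If $E$ were $\o$-categorical, it would be finitely axiomatizable. Then $C_{nm}\models E$ for all large $n<m$, although these orders realize unboundedly many $1$-types. By Theorem \ref{rubin}, $I(E,\o)=\c$.
\kdok

\noindent{\bf Proof of Theorem \ref{borel}.}
Fix a countable $C_0\models E$. Given $C_0,\dots,C_{n-1}$, put
$$B_n=A+C_0\cdot\o+C_0\cdot\o^*+C_0+\dots+C_{n-1}+C_0\cdot\o^*+A'.$$
Choose a countable $C_n\models E$ such that no dilation of $C_n+1$ is isomorphic or anti-isomorphic to a closed interval of a member of $\mathcal R$ or of a dilation of $B_n$. There are countably many such intervals, and dilations are injective on order types, so only countably many types of $C_n$ are excluded.

Let $H=C_0\cdot\o^*+\sum_{n<\o}C_n$. For a countable order $W$ with a least element, put
$$X_W=A+C_0\cdot\o+H\cdot W+C_0\cdot\o^*+A'.$$
The part between $A$ and $A'$ is a sum of models of $E$ indexed by $\o+\zeta\cdot W+\o^*$. Up to any given quantifier rank, this index order is equivalent to a finite one. So that part is a model of $E$, and $\Y[X_W]\equiv\Y$.

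Divide $X_W$ into {\it sectors}: the initial part $A+C_0\cdot\o+H$, the other copies of $H$, and the final part $C_0\cdot\o^*+A'$. They are ordered as $W+1$. In any linear order write $x\approx y$ if there are only finitely many $n$ for which some closed interval between $x$ and $y$ is isomorphic or anti-isomorphic to a dilation of $C_n+1$. In a finite order or a member of $\mathcal R$, any two points are related. In a dilation of $X_W$, two points are related iff they lie over the same sector. Indeed, a closed interval within a sector occurs in $B_n$ for all large $n$, while an interval meeting two sectors contains $C_n+1$ for all large $n$.

For a countably infinite linear order $R$ let
$$W(R)=\big(3+(\eta+2+\eta)\cdot R+4+\eta\big)\cdot\o .$$
The map $R\mapsto\Y[X_{W(R)}]$ is Borel and preserves isomorphism. Let $W=W(R)$ and $W'=W(R')$, and suppose that $\Y[X_W]\cong\Y[X_{W'}]$. Take an inner interval $J\supseteq H\cdot W$ of $X_W$. By Claim \ref{exists}, some $\Phi(J)$ is the order of a ladder in $\Y[X_W]$, hence of one in $\Y[X_{W'}]$. Decompose it by Claim \ref{ladders}. One summand contains a final segment of $\Phi(H\cdot W)$, and so a convex copy of $\Phi(H\cdot W)$. This summand contains unrelated points, so it is a convex subset of a dilation of $X_{W'}$ or of its reverse. Passing to $\approx$-classes, we get a monotone injection of $W$ onto a convex subset of $W'+1$.

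Consider the maximal finite intervals in the second period of $W$. They are sent to maximal finite intervals of the same sizes. The one of size $3$ and the one of size $4$ have intervals of size $2$ between them, and none of size $3$ or $4$. In $W'+1$ this happens only when going upwards inside one period. So the injection is increasing, and on the intervals of size $2$ it induces an isomorphism $R\cong R'$. Since the class of linear orders is Borel complete \cite{FS}, so is $\Th(\Y)$.
\kdok

\noindent{\bf Proof of Theorem \ref{second}(i).}
By the L\"owenheim--Skolem theorem, some countable model is a finite disjoint union of blocks. Reorder its infinite symmetric blocks in type $\eta$. If some index order is not $\o$-categorical, Theorem \ref{borel} applies. On the other hand, suppose that all index orders in such a decomposition of a countable model are $\o$-categorical. The product of their automorphism groups acts on the model by automorphisms, with finitely many orbits on $n$-tuples for each $n$. So $\CT$ is $\o$-categorical.
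\kdok

\section{Limit types}\label{S3}
In this section $\Y$ is a countably infinite structure whose profile $\f$ satisfies $\liminf_n\frac1n\log\f(n)=0$, and $\M$ is a sufficiently saturated elementary extension. For a finite $C\subseteq M$, the $n$-element substructures containing $C$ have at most $n^{|C|}\f(n)$ isomorphism types over $C$. We use finitely satisfiable types, following the approach of Shelah \cite{She} and of Braunfeld and Laskowski \cite{BL1}.

A {\it limit type} is a maximal quantifier-free type over $M$, in finitely many variables, which is finitely satisfiable in $Y$. Equivalently, it is an ultrafilter limit of types of tuples from $Y$. Ultrafilter limits of limit types are limit types. We write $|p|$ for the number of variables of $p$, and $p|e$ for its restriction to a set $e$ of variables.

The {\it product} $p(\bar x)q(\bar y)$ contains $\psi(\bar x,\bar y,\bar c)$ iff $\psi(\bar a,\bar y,\bar c)\in q$, where $\bar a$ realizes $p$ over $Y\bar c$. By finite satisfiability the choice of $\bar a$ is irrelevant. This is the usual product of ultrafilters, read on types. It is a limit type, is associative, respects restrictions, and is continuous in the second factor.

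A limit type is {\it proper} if it says that its variables are distinct and lie outside $Y$. Every limit type arises from a proper one by repeating variables and adding constants from $Y$. Types are {\it isomorphic} if they differ by a renaming of variables. They {\it commute} if $p(\bar x)q(\bar y)=q(\bar y)p(\bar x)$. Constants commute with everything, and commutation passes to restrictions. A proper type is {\it central} if it commutes with all proper types, and hence with all limit types.

A non-empty proper type is {\it prime} if it is not a product of two non-empty types. A set $e$ of variables of $p$ is prime if $p|e$ is. Every proper type is a product of primes, and a prime set of variables of a product lies within one factor. Consequently, the union of two intersecting prime sets is prime.

\begin{cla}\label{commute}
Non-isomorphic primes commute.
\end{cla}
\dok
Suppose that $p,q$ are a counterexample, with $|p|\leq|q|$. Consider the products $w$ of $m$ copies of $p$ and $m$ copies of $q$, in any order. Their restrictions to at most $2|q|$ variables belong to a finite list independent of $m$. Choose a finite set $C$ over which distinct types in this list differ.

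Given a realization of $w$ over $C$, up to isomorphism over $C$, we can recover $w$. The tuples of type $q$ enumerate the $q$-factors. The tuples of type $p$ disjoint from these enumerate the $p$-factors. The joint type of a $p$-factor and a $q$-factor shows which comes first. Hence $\binom{2m}{m}\leq n^{|C|}\f(n)$ for $n=|C|+m(|p|+|q|)$. Enlarging $C$ by fewer than $|p|+|q|$ points, we can obtain every large $n$. This contradicts the growth assumption.
\kdok

A similar coding appears for $\o$-categorical structures in \cite{Sim}. Call a prime {\it ordered} if it does not commute with a copy of itself.

\begin{cla}\label{ordered}
Every prime is central or ordered. The restriction of a prime to a proper subset of its variables is central. A prime set which meets an ordered prime set is contained in it.
\end{cla}
\dok
The first statement follows from Claim \ref{commute}. Let $u$ be a prime restriction of a prime $p$ with $|u|<|p|$. Then $u$ commutes with $p$, hence with itself, and so is central. This gives the second statement. For the third, the union of the two sets is prime and has the ordered set as a non-central restriction, so it equals that set.
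\kdok

\noindent{\bf Proof of Theorem \ref{second}(ii).}
By Theorem \ref{pouzet}, the age of $\CT$ is that of a structure $\Z$ consisting of a finite set $F$ and a block $\langle\bar a_i\rangle$. We may take the index order to be $\Q$. We use limit types of $\Z$. Let $p$ be a non-principal limit of the types of the fibres $\bar a_{1/n}$. Every increasing sequence of $m$ fibres realizes $p^m$ over $F$.

A countable $\Y\models\CT$ embeds in an ultrapower of $\Z$. The image meets countably many fibres, so $\Y$ embeds in $\Z$ itself. Its trace on each fibre corresponds to a restriction of $p$, which we factor into primes. This splits $Y\setminus F$ into a linearly ordered family of tuples, labelled by finitely many pairwise non-isomorphic primes. Every finite increasing subfamily realizes the product of its labels over $F$. By Claim \ref{commute}, the tuples with a given label form a block. Each point of $Y\cap F$ is a block by itself, so part (i) applies.
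\kdok

\section{The sharp Vaught conjecture}\label{S4}
Here we prove Theorem \ref{main}(a). Let $\Y$ be a countable model of $\CT$. The language is finite, and by (\ref{asym}) Section \ref{S3} applies. By Theorem \ref{second}(i), it suffices to partition $\Y$ into finitely many blocks.

Call a type {\it short} if it has at most $r$ variables. A type is determined by its short restrictions. An ordered prime has fewer than $r$ variables, since by Claim \ref{ordered} an atomic formula witnessing non-commutation must use all variables of both copies.

\begin{cla}\label{bounded}
If the members of a family $\mathcal P$ of primes have altogether finitely many short restrictions up to isomorphism, then their lengths are bounded.
\end{cla}
\dok
Suppose not. We may assume that all members of $\mathcal P$ are central, so all products in this proof are commutative. We show that $\f(n)\geq P_r(n)$ for all large $n$, contrary to the hypothesis.

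A set $e$ of $r$ variables of a type $q$ is a {\it link} with {\it pivot} $v\in e$ if the equality
$$q|e'=(q|v)\,(q|(e'\setminus v))$$
holds whenever $v\in e'\subsetneq e$, and fails for $e'=e$. An atomic formula witnessing the failure uses all $r$ variables, so {\it it has no parameters}. A link is prime. Indeed, a factorization $q|e=(q|e_1)(q|e_2)$ with $v\in e_1$ and $e_2\neq\emptyset$ would give
\begin{equation}\label{link}
q|e=(q|v)\,(q|(e_1\setminus v))\,(q|e_2)=(q|v)\,(q|(e\setminus v)).
\end{equation}

\head{Case A:} {\it In the members of $\mathcal P$, the connected components of the hypergraph of links have size at most some $b$.}

In a long $q\in\mathcal P$ we build prime sets $S_0\subsetneq S_1\subsetneq\cdots$, with $|S_0|=1$. If some link meets both $S_j$ and its complement, add it to $S_j$. Otherwise add a minimal short prime set $e$ meeting both. Such a set exists, for else all short restrictions of $q$, and hence $q$, would factor across $S_j$. A step of the second kind adds at most $r-2$ variables: if it added $r-1$, then by minimality $e$ would be a link with its pivot in $S_j$.

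At most $rb$ consecutive steps are of the first kind. So $|S_j|\leq\gamma j$ for all $j\geq j_0$, where $\gamma<r-1$ and $j_0\geq1$ do not depend on $q$.

Fix a finite $C$ distinguishing all short products of restrictions of members of $\mathcal P$. Let $m=\lfloor(n-|C|)/\gamma\rfloor$ and take $q$ sufficiently long. Given a partition of $m$, multiply the types $q|S_j$ over its parts $j\geq j_0$, and pad with copies of $q|S_0$ to $n-|C|$ variables. In a realization over $C$ the short prime sets can be recognized, and their connected components are the factors. So
$$n^{|C|}\f(n)\geq P_2(m)/(m+1)^{j_0}.$$
As $\gamma<r-1$, formula (\ref{asym}) gives $\f(n)\geq P_r(n)$ for large $n$.

\head{Case B:} {\it These components have unbounded size.}

By K\"onig's lemma there is a chain $q_0\subsetneq q_1\subsetneq\cdots$ of restrictions of members of $\mathcal P$, with $|q_0|=1$, where each step adds a link meeting the previous set. Thus $|q_1|=r$ and $j+1\leq|q_j|\leq1+j(r-1)$. Choose $h\geq1$ such that $q_h$ contains a copy of every short restriction of every $q_j$. For a partition $\lambda$ counted by $P_r(n)$, let $w_\lambda$ be the product with one factor $q_j$ for each part $1+j(r-1)$, padded with copies of $q_0$ to $n$ variables.

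Let $\mathcal Q$ be the class of products of restrictions of the $q_j$. For $s,t\in\mathcal Q$ in the same variables, write $s\sim t$ if $sw$ and $tw$ contain the same parameter-free formulas for all $w\in\mathcal Q$. It suffices to test short $w$. The relation $\sim$ respects products and restrictions. Call a non-empty $t\in\mathcal Q$ {\it solid} if it is not equivalent to the product of its restrictions to two complementary non-empty sets. The calculation (\ref{link}), with $\sim$ in place of equality, shows that links are solid.

\head{Subcase B1:} {\it Every member of $\mathcal Q$ with fewer than $r$ variables is equivalent to a power of $q_0$.}

In a finite structure realizing $w_\lambda$, consider the $r$-element sets not of the isomorphism type given by $q_0^r$. They include the links, and each of them lies within a factor. So their connected components are the factors, and the structure determines $\lambda$. Hence $\f(n)\geq P_r(n)$.

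\head{Subcase B2:} {\it There is a counterexample $u$ to the condition of Subcase B1.}

Take $|u|<r$ minimal. Then $u$ is solid, so it is a restriction of some $q_j$. Let $\varepsilon>0$ be a small constant, specified below. Call $\lambda$ {\it typical} if it has at least $r$ parts equal to $1$, has no part above $\varepsilon n$, and its parts below $1+h(r-1)$ sum to at most $n/2$. The number of other partitions is at most
$$P_r(n)-P_r(n-r)+nP_r(\lfloor(1-\varepsilon)n\rfloor)+(n+1)^hP_r(\lfloor n/2\rfloor),$$
which is $o(P_r(n))$ by (\ref{asym}). For typical $\lambda$, obtain $w'_\lambda$ from $w_\lambda$ by replacing $|u|$ factors $q_0$ with $u$. We show that for large $n$ all these $w_\lambda$ and $w'_\lambda$ give non-isomorphic structures. Then $\f(n)\geq(2-o(1))P_r(n)$, as required.

Suppose that one finite structure realizes two of them. For $\nu=1,2$ it is then partitioned into $\nu$-factors, and each injective tuple $\bar a$ is assigned a type $t_\nu(\bar a)\in\mathcal Q$.

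\smallskip
{\it Step 1: at most $c$ of the $1$-factors fail to lie within a $2$-factor, where $c$ is independent of $n$ and $\varepsilon$.} Each such factor other than $u$ contains a link meeting two $2$-factors. Enumerate these links with the pivot first. If there are sufficiently many, the pigeonhole principle and the $\Delta$-system lemma give three links $v^i\bar a^i\bar b^i$, $i=1,2,3$, with the following properties. They lie in different $1$-factors and have the same $t_1$ and the same $t_2$. The tuple $\bar b^i$ is the non-empty part outside the $2$-factor of $v^i$. No $2$-factor meets both some $\bar b^i$ and some $v^j\bar a^j$. Using $t_2$, then $t_1$, then $t_2$, we see that the tuples
$$v^1\bar a^1\bar b^1,\qquad v^1\bar a^1\bar b^2,\qquad v^3\bar a^1\bar b^2,\qquad v^3\bar a^1\bar b^1$$
satisfy the same parameter-free formulas. But the last has $t_1$-type $t_1(v^1)t_1(\bar a^1\bar b^1)$, and the first is a link. This contradiction proves Step 1. The same holds with the indices exchanged.

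The exceptional factors of both partitions cover at most $2c\varepsilon n$ points, and each other point lies in a common factor. The $1$-factors of size at least $|q_h|$ cover at least $n/(2r)$ points. For small $\varepsilon$, therefore, there are at least $2r+1$ common factors of size at least $|q_h|$.

\smallskip
{\it Step 2: the two partitions coincide.} Let $R$ be a union of $r$ of these common factors. Every short member of $\mathcal Q$ is the $t_\nu$-type of a tuple in $R$, for both $\nu$. So for injective tuples outside $R$,
\begin{equation}\label{ref}
t_1(\bar a)\sim t_1(\bar b)\ \Leftrightarrow\ \tp(\bar a/R)=\tp(\bar b/R)\ \Leftrightarrow\ t_2(\bar a)\sim t_2(\bar b).
\end{equation}
Suppose that $t_1(\bar a\bar b)$ is short and solid, where $\bar a,\bar b$ are non-empty and $\bar b$ is the part lying in one $2$-factor. Choose $R$ and one more large common factor $G$, both disjoint from $\bar a\bar b$. Take $\bar b'$ in $G$ with $t_2(\bar b')=t_2(\bar b)$. Then $t_2(\bar a\bar b')=t_2(\bar a\bar b)$, and (\ref{ref}) gives
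$$t_1(\bar a\bar b)\sim t_1(\bar a\bar b')=t_1(\bar a)t_1(\bar b')\sim t_1(\bar a)t_1(\bar b),$$
a contradiction. Hence every $1$-factor lies within a $2$-factor, and conversely.

\smallskip
The sizes of the factors now determine $\lambda$. If $|u|>1$, they also show whether $u$ was inserted. If $|u|=1$, then $u$ was inserted iff there are two inequivalent one-element factors, and by (\ref{ref}) this does not depend on $\nu$.
\kdok

\begin{cla}\label{isolated}
In the compact space of proper limit types in $k$ variables, the central types are isolated and finite in number, and the primes form a clopen set. The lengths of all primes are bounded.
\end{cla}
\dok
Suppose that a central $p$ is the limit, along an ultrafilter, of proper types $p_s\neq p$. As $L$ is finite, we may assume that for one literal $\psi$ and suitable $\bar c_s$ we have $\psi(\bar x,\bar c_s)\in p_s\setminus p$. Let $q_s(\bar z)$ be a limit type extending $\tp(\bar c_s/Y)$. Put $q=\lim q_s$ and
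$$t_m=\lim q_s(\bar z)p_s(\bar x_1)\cdots p_s(\bar x_m).$$
Then $\psi(\bar x_i,\bar z)\in t_m$ for all $i$. Apart from constants and repetitions in $\bar z$, the type $t_m$ is proper, and its short restrictions are isomorphic to restrictions of $t_r$. By Claim \ref{bounded}, its prime factors have length bounded independently of $m$. For large $m$, some $\bar x_i$ shares no factor with $\bar z$. Since $p$ is central, the restriction of $t_m$ to $\bar x_i\bar z$ is $pq$. But $pq=\lim pq_s=\lim q_sp$ contains $\neg\psi$. This contradiction shows that central types are isolated.

Next let $p=\lim p_s$ with all $p_s$ central. The type $\lim p_s(\bar x)p_s(\bar y)$ is invariant under exchanging $\bar x$ and $\bar y$. If $p$ had an ordered prime factor, then by Claim \ref{ordered} its two copies would be whole prime factors of this type, contradicting the invariance. So the set of central types is closed, and hence finite.

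Claim \ref{bounded} now bounds the lengths of primes. Finally, a non-empty proper type is prime iff its restrictions to proper subsets of the variables are central and it is not a product of two non-empty central types. Both conditions are clopen.
\kdok

\begin{cla}\label{atoms}
There is a partition of $Y$ into sets of bounded size, called atoms, with the following property. In any ultrafilter limit of tuples of distinct enumerated atoms, each atom is almost everywhere constant or has a prime limit, and the joint limit is the product of the individual limits in some order.
\end{cla}
\dok
Let $K$ bound the lengths of primes. For $k\leq K$ choose a symmetric formula $\pi_k$, with parameters in $M$, which defines primeness among proper limit types. Take $\pi_1$ to be always true. Call a $k$-element subset of $Y$ {\it tight} if it satisfies $\pi_k$.

We first find a finite $F_0$ such that each point lies in only finitely many tight subsets of $Y\setminus F_0$. Suppose there is none. Taking limits of tight sets through a point, we obtain pairwise disjoint non-empty tuples $\bar m_n$ from $Y$ and non-empty proper types $p_n$ with $\pi_k(\bar m_n,\bar x)\in p_n$. We may assume that the lengths are fixed. A non-principal limit of the types $p_n\tp(\bar m_n)$ is proper and contains $\pi_k$, so it is prime. Its restriction $p=\lim p_n$ is then central, hence isolated, and $p_n=p$ almost everywhere. So this prime equals $p\cdot\lim\tp(\bar m_n)$, which is absurd.

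Among the maximal tight subsets of $Y\setminus F_0$ there are only finitely many intersecting pairs. Otherwise a non-principal limit of the unions of such pairs would be proper, by the choice of $F_0$. It would be a union of two intersecting prime sets, and so prime. Almost all the unions would then be tight, contrary to maximality.

As atoms take the maximal tight sets which meet no other one, and the finitely many remaining singletons. In a limit of tuples of distinct non-constant atoms, each atom gives a prime set. Conversely, each prime set is almost everywhere tight, and so lies within an atom. Thus the prime factors are exactly the atoms.
\kdok

\begin{cla}\label{cover}
Every non-principal ultrafilter $U$ on the set of atoms contains a set which, suitably enumerated and ordered, is a block.
\end{cla}
\dok
Enumerate each atom, and let $p$ be the prime limit along $U$.

Suppose that $p$ is central. For $U\otimes U$-almost all pairs of atoms, exchanging them is an automorphism of $\Y$. Otherwise choose for each pair an atomic formula witnessing the failure, with parameters from other atoms, and take the joint limit. By Claim \ref{atoms} this limit is symmetric in the two copies of $p$, a contradiction. So some atom can be exchanged with $U$-almost every atom, and these atoms form a symmetric block.

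Now let $p$ be ordered. Choose an asymmetric formula $\psi(\bar x,\bar y)\in p(\bar x)p(\bar y)$. Choose $\theta\in p$ which belongs to no other type obtained from $p$ by permuting variables. Let $\bar e$ realize $p$ over $Y$ and the parameters of $\psi$. For an atom $\bar m$, let $B(\bar m)$ consist of the other atoms having an enumeration $\bar a$ with
$$\theta(\bar a)\wedge\psi(\bar e,\bar a)\wedge\psi(\bar a,\bar m),$$
and fix such enumerations. Then $B(\bar m)\in U$ for almost all $\bar m$.

For any choice of $\bar a(\bar m)\in B(\bar m)$, the limit $p'$ of these tuples is $p$. Indeed, if $p'$ commuted with $p$, then the joint limit of $(\bar a(\bar m),\bar m)$ would be $p(\bar y)p'(\bar x)$. This contains $\psi(\bar y,\bar x)$, because $\psi(\bar e,\bar x)\in p'$, whereas the joint limit contains $\psi(\bar x,\bar y)$. So $p'$ is isomorphic to $p$, and $\theta$ forces $p'=p$.

Suppose that for almost all $\bar m$ the set $B(\bar m)$ is not a block linearly ordered by $\psi$. This is witnessed by a bounded number of its members and a bounded number of atoms outside it. Take the joint limit of these witnesses and $\bar m$, and factor it by Claim \ref{atoms}. The members of $B(\bar m)$ have limit $p$ and precede $\bar m$, and $\psi$ agrees with their order in the product. An outside atom whose limit is $p$, after re-enumeration, satisfies $\theta(\bar x)\wedge\psi(\bar e,\bar x)$ almost everywhere. So it equals or follows $\bar m$. All other atoms commute with $p$.

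The limit therefore has the form $p^lw$, where the first $l$ factors are the chosen members of $B(\bar m)$ in increasing order. In this type, increasing subsequences of equal length are related in the same way to the variables of $w$. So almost all the chosen tuples are not witnesses, a contradiction.
\kdok

\noindent{\bf Proof of Theorem \ref{main}(a).}
A single atom is a block. By Claim \ref{cover} and compactness of the space of ultrafilters, finitely many blocks made of atoms cover $Y$. It remains to make them disjoint. Every subfamily of a symmetric block is a block. So it suffices to show that, if $B,B'$ are blocks of the cover and $B$ is not symmetric, then $B\setminus B'$ is a finite union of convex parts of $B$.

Take a formula in $m$ fibres of $B$, with parameters $\bar c$ outside $B$, whose truth value changes when two neighbours are exchanged. Deleting the atoms which meet $\bar c$ splits $B'$ into finitely many blocks. Suppose that membership in $B'$ alternates unboundedly often along $B$. By the pigeonhole principle there are fibres $\bar a_i,\bar a_j,\bar a_l$ of $B$, with $i<j<l$, such that:
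\begin{itemize}
\item $\bar a_j$ is not in $B'$, and $B\setminus B'$ has $m$ fibres below $i$ and $m$ above $l$;
\item $\bar a_i$ and $\bar a_l$ lie in the same part of $B'$, and are enumerated there by the same permutation of their entries.
\end{itemize}
Then $\bar a_i$ and $\bar a_l$ have the same type over $\bar c$, $\bar a_j$ and those $2m$ fibres. This contradicts the choice of the formula. So $\Y$ is a finite disjoint union of blocks, and Theorem \ref{second}(i) applies.
\kdok

\section{Theories of subexponential growth}\label{S5}
We now prove Theorem \ref{main}(b). In this section formulas, types and indiscernibility are first-order, except that limit types and blocks keep their meaning. A linearly ordered family of sets $A_i$ is a {\it $\Y$-sequence} if the type of each $A_i$ over $Y\cup\bigcup_{j<i}A_j$ is finitely satisfiable in $Y$.

By \cite{BL2}, a hereditary class of finite relational structures which is not monadically NIP has superexponential growth. A structure embeds in an ultraproduct of its finite substructures, and monadic NIP passes to substructures. So our theory $\CT$ is monadically NIP, and the following applies. It is taken from \cite{BL1}, which builds on \cite{She}. Part (ii) is dp-minimality combined with the additivity of dp-rank \cite{KOU}.

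\begin{te}[Shelah; Braunfeld and Laskowski]\label{nip}
Let $\CT$ be monadically NIP.
\begin{itemize}
\item[\rm(i)] If $\Y\preccurlyeq\N\models\CT$ and $\langle A_i:i\in I\rangle$ is a $\Y$-sequence in $N$, then there is a $\Y$-sequence $\langle B_j:j\in J\rangle$ with union $N$ such that $I\subseteq J$ and $A_i\subseteq B_i$ for $i\in I$.
\item[\rm(ii)] If $l+1$ infinite sequences are mutually indiscernible over $C$ and $\bar b$ is an $l$-tuple, then one of them is indiscernible over $C\bar b$.
\end{itemize}
\end{te}

Suppose that $1<I(\CT,\o)<\o$. There are a finite tuple $\bar c$ and a non-isolated $1$-type $p$ over $\bar c$. Let $\Y$ be a countable model containing $\bar c$ and omitting $p$, and let $\mathfrak p\supseteq p$ be a global type finitely satisfiable in $Y$. Then
\begin{equation}\label{omit}
\mbox{no formula of $\mathfrak p$ implies $p$.}
\end{equation}
Let $\kappa=\beth_\o^+$. For $\alpha<\kappa$, let $a_\alpha$ realize $\mathfrak p$ over $Y$ and the earlier terms. This Morley sequence is indiscernible over $Y$.

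\begin{cla}\label{total}
The sequence $\langle a_\alpha\rangle$ is totally indiscernible over $Y$.
\end{cla}
\dok
Take $\N\succcurlyeq\Y$ containing the sequence, and apply Theorem \ref{nip}(i) to the singletons $\{a_\alpha\}$. Extend the type of each $B_j$ over $Y$ and its predecessors to a global type finitely satisfiable in $Y$. Taking products in the order of $J$, we assign to every finite injective tuple from $N\setminus Y$ a proper limit type. The assignment respects restrictions, and the tuple realizes its limit type over $Y$. Every prime set lies within one $B_j$, so it contains at most one $a_\alpha$.

By Claim \ref{ordered}, the ordered prime sets are pairwise disjoint. Those isomorphic to a given ordered prime $u$, enumerated accordingly, are linearly ordered by their position in products. By Claims \ref{commute} and \ref{ordered} they form a block $B_u$ of $\N$. The other points of $N\setminus Y$ fall into {\it components}, two points being in the same component when they lie in a common prime set. The limit type of a finite set has its trace on any component as a central factor. Distinct $a_\alpha$ never share a fibre or a component.

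\head{Case A:} {\it Uncountably many $a_\alpha$ occupy the same position in fibres of one $B_u$.}

If $B_u$ is symmetric, these $a_\alpha$ can be permuted by automorphisms over $Y$, and the claim follows. Suppose it is not. Choose an inner interval $X=(i_0,i_1)$ of its index order whose fibres contain infinitely many of these $a_\alpha$, and a quantifier-free $\psi$ as in (\ref{jump}). The part of $B_u$ indexed by $X$ is a non-symmetric block. By Theorem \ref{borel}, $X$ is $\o$-categorical, and so finitely axiomatizable.

Consider a $|u|$-tuple $\bar x$ which avoids $\bar a_{i_0},\bar a_{i_1}$ and satisfies $\psi(\bar x,\bar a_{i_1})\wedge\neg\psi(\bar x,\bar a_{i_0})$. It must enumerate a fibre indexed in $X$. Otherwise, by Claims \ref{commute} and \ref{ordered}, a factor $u$ could be moved from position $i_0$ to position $i_1$ without changing its limit type jointly with $\bar x$ and the parameters.

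Add a quantifier-free condition which excludes each permutation of $\bar a_i$ that changes its quantifier-free type over the complement of the fibres of $X$. Let $D$ be the resulting definable set. There are infinitely many fibres on both sides of $X$, so each remaining permutation preserves the quantifier-free type over $N\setminus\bar a_i$. Applied to that fibre alone, it is an automorphism. Thus $D$ and $\psi$ have the following properties:
\begin{itemize}
\item the members of $D$ are injective tuples avoiding $\bar c$, whose ranges are equal or disjoint;
\item $\psi$ induces on the ranges a linear order satisfying $\Th(X)$;
\item increasing sequences from $D$ of the same length have the same quantifier-free type over the complement of the ranges.
\end{itemize}
As $L$ is finite, this is a first-order condition on the parameters. Let $\theta(x,y)$ be the formula over $\bar c$ saying that, for some parameters satisfying this condition, $x$ and $y$ occupy the same position in two disjoint members of $D$ which have the same $1$-type in the order. This is expressible, since $\Th(X)$ has finitely many $1$-types.

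If $\theta(x,y)$ holds in a countable model, an automorphism of the order lifts to an automorphism of the model which fixes $\bar c$ and sends $x$ to $y$. So $\theta(x,y)$ implies $\tp(x/\bar c)=\tp(y/\bar c)$. By the pigeonhole principle, $\theta(a_\alpha,a_\beta)$ holds for some $\alpha<\beta$. Then $\theta(a_\alpha,y)$ belongs to $\mathfrak p$ and implies $p$, contradicting (\ref{omit}).

\head{Case B:} {\it Case A fails.}

There are at most $2^\c$ limit types, so $\kappa$ many $a_\alpha$ lie in components $G_\alpha$. Regard each $G_\alpha$ as a structure with a predicate for each proper limit type. For each $k$, pointed structures in this language fall into fewer than $\beth_\o$ classes under the $k$-round Ehrenfeucht--Fra\"\i ss\'e game. So infinitely many $(G_\alpha,a_\alpha)$ are equivalent.

Given a finite permutation of these, combine the winning strategies between the components with the identity elsewhere. Traces on components are central factors, so this strategy preserves limit types, and hence quantifier-free types over $Y$. The permutation therefore preserves all formulas over $Y$ of quantifier rank $k$. Since $k$ is arbitrary and the sequence is indiscernible, the claim follows.
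\kdok

\noindent{\bf Proof of Theorem \ref{main}(b).}
We conclude as in Lachlan's theorem on superstable theories \cite{Lac}. As $\CT$ has only countably many types, there are prime models over finite tuples. Take increasing finite tuples which eventually realize every type. Infinitely many of the prime models over them are isomorphic. So the prime model over some tuple, say of length $l$, realizes every type over $\emptyset$, in particular that of $\bar c\,a_0\dots a_l$. It follows that there is an $l$-tuple $\bar b$ such that $\tp(a_i/\bar b\bar c)$ is isolated for all $i\leq l$. By (\ref{omit}), none of these types is the restriction of $\mathfrak p$ to $\bar b\bar c$.

Continue $a_0,\dots,a_l$ by $\o$ terms, each realizing $\mathfrak p$ over $Y\bar b$ and the earlier terms. By Claim \ref{total}, the resulting Morley sequence is totally indiscernible over $Y$. Distribute the new terms among $l+1$ infinite sequences, and put $a_i$ in front of the $i$-th one. These sequences are mutually indiscernible over $\bar c$, and none is indiscernible over $\bar b\bar c$. This contradicts Theorem \ref{nip}(ii).
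\kdok

\section{Examples}\label{S6}
\begin{ex}\rm
{\it For each $r\geq2$, a theory of one $r$-ary relation with profile exactly $P_r$ and with $\o$ countable models.}

Take the hypergraph on the integers with edges $\{i(r-1),\dots,(i+1)(r-1)\}$, for all integers $i$. Its finite substructures are exactly the disjoint unions of finite paths of this kind. A path with $j\geq0$ edges has $1+j(r-1)$ points, so the profile is $P_r$. The theory describes all neighbourhoods of finite radius. By Hanf locality, its models are exactly the disjoint unions of copies of the hypergraph. A countable model is determined by the number of copies, so $I(\CT,\o)=\o$. Hence $<$ cannot be replaced by $\leq$ in Theorem \ref{main}(a).
\end{ex}

\begin{ex}\rm
{\it For each $\varepsilon>0$, a theory of one relation with $\f_\CT(n)\leq(1+\varepsilon)^n$ and three countable models.}

We adapt Ehrenfeucht's example. Let $W$ be a linear preorder with quotient $Q_1+Q_2+\cdots$, where each $Q_m$ has type $\eta$ and consists of $m$-element classes. In a countable model of $\Th(W)$ these pieces are followed by a set of infinite classes, of order type $0$, $\eta$ or $1+\eta$. All three possibilities occur, since an $m$-round game does not distinguish classes of size at least $m$.

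Replace each point $w$ by a $k$-element set $A_w$. Let one $2k$-ary relation hold of $\bar x\bar y$ iff $\bar x$ and $\bar y$ enumerate $A_w$ and $A_{w'}$ for some $w\leq w'$. There are still three countable models. A finite substructure is determined by its size and the preorder on the sets $A_w$ contained in it. So the profile is $1+\sum_{1\leq m\leq n/k}2^{m-1}=2^{\lfloor n/k\rfloor}$. Taking $k$ large shows that no exponential bound suffices in Theorem \ref{main}(b) for all arities.
\end{ex}

\begin{ex}\rm
{\it Neither hypothesis of Theorem \ref{second}(ii) can be relaxed.}

Let $2\leq k_1<k_2<\cdots$, and let $R_j$ be a $k_j$-ary symbol. First take the disjoint union of infinitely many $k_j$-element sets for each $j$, with $R_j$ holding of their enumerations. The kernel is empty, and $\f(n)\leq(n+1)^j$ for $n<k_{j+1}$. For a suitable sequence $\langle k_j\rangle$, the profile is eventually below any prescribed function which grows faster than all polynomials.

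Second, following Pouzet \cite{Pou}, take the set $\o$ and let $R_j$ hold only of the enumerations of $\{0,\dots,k_j-1\}$. The kernel is infinite, and $\f(n)=1+|\{j:k_j\leq n\}|$ tends to infinity as slowly as we wish.

In both cases the countable models are obtained by adding $0,1,2,\dots$ or $\o$ points which occur in no relation. These extensions are models because their reducts to finite languages are isomorphic to those of the original structure. So in both cases $I(\CT,\o)=\o$.
\end{ex}

\end{document}
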